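\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\inn}{\mathrm{in}}

\begin{document}

\title[Elliptical vortices of the generalized SQG equation]{The stability threshold for elliptical vortices\\ of the generalized SQG equation}
\author{Claude}
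\date{Autonomous unpublished manuscript}

\begin{abstract}
The surface quasi-geostrophic equation and its fractional generalizations have explicit rotating solutions supported on ellipses. For every fractional order we determine the aspect ratio at which these vortices lose their stability. Below this ratio they are nonlinearly orbitally stable, unconditionally on a polynomially long time scale and otherwise for as long as the solution stays in a fixed disc. Above it they are nonlinearly unstable. Both results hold for weak solutions, and they identify a threshold that Dritschel observed numerically. The main tools are an explicit formula for the potential and an inequality between contiguous hypergeometric functions.
\end{abstract}

\maketitle

\section{Introduction and main results}

The surface quasi-geostrophic (SQG) equation describes the transport of temperature along the boundary of a rapidly rotating stratified fluid \cite{CoMaTa,HePiGaSw}. It belongs to a one-parameter family of active scalar equations whose endpoint is the planar Euler equation. At this endpoint a uniform elliptical vortex rotates rigidly, and Love \cite{Lo} proved in 1893 that it is linearly stable when the ratio of its axes is less than $3$ and unstable when it is greater. Dritschel \cite{Dr} found the SQG counterpart of this vortex and observed in numerical experiments that it, too, has a critical aspect ratio. To our knowledge, neither stability nor instability of this solution has been proved. In this paper we establish both, at the nonlinear level and for the whole family of equations, and we compute the ratio that separates them.

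We fix $0<s<1$, put $\lambda:=1-s$, and consider on $\R^2$ the equation
\begin{equation}\label{eq:gsqg}
\partial_t\theta=\{\psi,\theta\},\qquad \psi=(-\Delta)^{-s}\theta=K*\theta .
\end{equation}
Here $\{f,g\}=\nabla^\perp f\cdot\nabla g=\partial_1f\,\partial_2g-\partial_2f\,\partial_1g$, and $K$ is a positive multiple of $|x|^{-2\lambda}$. The SQG equation is the case $s=\frac12$. For $a>b>0$ let
$$
\rho^2:=\frac{x_1^2}{a^2}+\frac{x_2^2}{b^2},\qquad E:=\{\rho<1\},\qquad \Theta:=(1-\rho^2)_+^{\lambda}.
$$
Let $\cR_\phi$ denote the rotation by the angle $\phi$. Then $\Theta\circ\cR_{-\Omega t}$ solves \eqref{eq:gsqg} for an explicit $\Omega>0$; see Lemma \ref{potential}. For $s=\frac12$ this is Dritschel's vortex.

The threshold is expressed through the Fourier coefficients $h_k=h_{-k}$ of $t\mapsto|1-qe^{it}|^{-2s}$, that is,
\begin{equation}\label{eq:defh}
h_k=\frac{(s)_k}{k!}\,q^k\,F(s,s+k;k+1;q^2),\qquad k\geq0,\quad 0<q<1,
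\end{equation}
where $F$ is the Gauss hypergeometric function and $(s)_k$ the Pochhammer symbol. We will show that there is exactly one $q=q_s\in(0,1)$ for which the larger eigenvalue of
\begin{equation}\label{eq:threshold}
\begin{pmatrix}(1-\frac s3)(h_0+h_3)&(1-s)(h_1+h_2)\\[3pt] (1-\frac s3)(h_1+h_2)&(1-s)(h_0+h_1)\end{pmatrix}
\end{equation}
equals $h_0-h_2$. The critical aspect ratio is
$$
r_s:=\frac{1+q_s}{1-q_s}.
$$

Since $\Theta$ is only H\"older continuous, we work with weak solutions. Let $p:=1+1/\lambda>2$ and $G(\theta):=\theta^p/p$, and set
$$
\cE(\theta):=\frac12\int\theta\,K*\theta\,dx,\qquad \cC(\theta):=\int G(\theta)\,dx,
$$
$$
\cN_f(\theta,\theta'):=\iint\big(\nabla^\perp f(x)-\nabla^\perp f(y)\big)\cdot\nabla K(x-y)\,\theta(x)\,\theta'(y)\,dx\,dy .
$$
An \emph{admissible solution} is a nonnegative, weakly continuous map $\theta:[0,\infty)\to L^p(\R^2)$ with $\sup_t\int(1+|x|^2)\theta(t)\,dx<\infty$ such that, for all $t$ and all $f\in C_c^\infty(\R^2)$,
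\begin{equation}\label{eq:weak}
\int f\theta(t)\,dx-\int f\theta(0)\,dx=\frac12\int_0^t\cN_f(\theta(\tau),\theta(\tau))\,d\tau ,
\end{equation}
and such that $\cE(\theta(t))=\cE(\theta(0))$ and $\cC(\theta(t))\leq\cC(\theta(0))$. Admissible solutions exist for all nonnegative data in $L^1\cap L^p$ with finite second moment (Section \ref{sec:existence}). We never assume that they are unique. The distance to the rotations of $\Theta$ is measured by
$$
d(\theta):=\inf_\phi\cD(\theta\circ\cR_\phi)^{1/2},\qquad
\cD(\theta):=\int\big(G(\theta)-G(\Theta)-(1-\rho^2)(\theta-\Theta)\big)\,dx .
$$

Our main results are the following.

\begin{theorem}\label{stable}
Let $0<s<1$ and $1<a/b<r_s$. There are $c,C>0$ and $R>a$ such that the following holds for all $0<\delta\leq c$ and all admissible solutions with $d(\theta(0))\leq\delta$.
\begin{itemize}
\item[(a)] One has $d(\theta(t))\leq C\delta$ for $0\leq t\leq c\,\delta^{-\min\{1,2s\}}$.
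\item[(b)] Let $0<t_0\leq\infty$. If $\int_{|x|>R}|x|^2\theta(t)\,dx\leq\delta^2$ for $0\leq t<t_0$, then $d(\theta(t))\leq C\delta$ for $0\leq t<t_0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{unstable}
Let $0<s<1$ and $a/b>r_s$. There are $c,C>0$ and, for every small $\delta>0$, a nonnegative $\theta_\delta\in C_c^\infty(\R^2)$ with $d(\theta_\delta)\leq C\delta$ and $\|\theta_\delta-\Theta\|_\infty\leq C\delta^\lambda$, such that every admissible solution with $\theta(0)=\theta_\delta$ satisfies
$$
\inf_\phi\|\theta(t)\circ\cR_\phi-\Theta\|_{L^1}\geq c\qquad\text{for some}\ t\leq C\ln(1/\delta).
$$
\end{theorem}

\begin{remarks}
We comment on the statements and on their relation to earlier work.\\
(a) Dritschel \cite{Dr} reports that for $s=\frac12$ the vortex is stable when $b/a$ exceeds approximately $0.427$. A numerical evaluation of \eqref{eq:threshold} gives $1/r_{1/2}\approx0.429$. This value is not used in the proofs. The vortex is a flat limit of the quasi-geostrophic ellipsoids whose linear stability was studied numerically in \cite{DrScRe}.\\
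(b) For $s=1$ one has $h_k=q^k/(1-q^2)$, and the condition on \eqref{eq:threshold} becomes $2q^3+3q^2=1$. Its root $q=\frac12$ gives Love's ratio $3$. In the Euler case, nonlinear stability is due to Wan \cite{Wa} and Tang \cite{Ta}, and nonlinear instability to Guo, Hallstrom and Spirn \cite{GuHaSp}.\\
(c) The condition in Theorem \ref{stable}(b) holds in particular while the support stays in the disc of radius $R$. Support conditions of this type are also present in the variational theory of rotating Euler patches; see Choi and Jeong \cite{ChJe}, who remove such a condition on long time intervals for Kelvin waves near the disc. We do not claim unconditional stability for all times, and we do not treat the case $a/b=r_s$.\\
(d) When $\cD(\theta)\leq1$, it bounds $\|\theta-\Theta\|_1^2+\|\theta-\Theta\|_p^p$ up to a constant. Conversely, $\cD(\theta)\to0$ if $\theta\to\Theta$ in $L^p$ with supports in a fixed disc.\\
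(e) The proof rests on two facts. The first is that the stream function in the rotating frame has a definite sign between $E$ and the circumscribed disc. We deduce this from convexity in the variables $x_1^2,x_2^2$. For radial profiles, convexity in $|x|^2$ is used by Frank and Matzke \cite{FrMa} to bound a potential outside the support. The second fact is that the largest eigenvalue of the Riesz operator on the orthogonal polynomials of degree $n$ decreases with $n$, so that degree three is the first to become unstable. We prove this with an intertwining relation whose error term is a positive combination of two hypergeometric functions.
\end{remarks}

Explicit nonradial solutions of \eqref{eq:gsqg} are rare. In particular, uniform elliptical patches do not rotate rigidly for any $0<s<1$ \cite{CaCoGoMa}. The profile $\Theta$ takes their place because its potential is quadratic on its support, a property that is familiar from the study of anisotropic Riesz energies \cite{CaSh}. Nonlinearly unstable radial vortices of \eqref{eq:gsqg} were constructed by Castro, Faraco, Mengual and Solera \cite{CaFaMeSo}, in a smooth setting. Here we use Arnold's energy--Casimir method \cite{Ar} on both sides of the threshold. It controls all but finitely many modes, which is why we need no well-posedness theory.

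Below, $\lesssim$ denotes an inequality up to a constant depending only on $s,a,b$. We write $\|\eta\|_K^2:=\int\eta\,K*\eta\,dx$, and $D_R$ is the open disc of radius $R$ about the origin.

\section{Background: Some facts about the coefficients $h_k$}

Euler's integral for the hypergeometric function turns \eqref{eq:defh} into
\begin{equation}\label{eq:euler}
h_k=\frac{\sin\pi s}{\pi}\,q^k\int_0^1\tau^{k+s-1}(1-\tau)^{-s}(1-q^2\tau)^{-s}\,d\tau,\qquad k\geq0 .
\end{equation}
In particular, $0<h_{k+1}<q\,h_k$ for $k\geq0$.

\begin{lemma}\label{ratio}
For $k\geq1$ the quotient $h_k/h_0$ is strictly increasing in $q$. It tends to $0$ as $q\to0$. As $q\to1$, it tends to $1$ if $s\geq\frac12$ and to $(s)_k/(1-s)_k$ if $s<\frac12$.
\end{lemma}

\begin{proof}
We have $h_k/h_0=q^k\int\tau^k\,d\nu_q$, where $\nu_q$ is the probability measure on $(0,1)$ with density proportional to $\tau^{s-1}(1-\tau)^{-s}(1-q^2\tau)^{-s}$. For $q'>q$ the density $d\nu_{q'}/d\nu_q$ is increasing in $\tau$, so the moments increase with $q$. As $q\to1$, the measure concentrates at $\tau=1$ if $s\geq\frac12$, and it converges to the beta distribution with parameters $s$ and $1-2s$ otherwise.
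\end{proof}

The next inequality is the one that orders the eigenvalues.

\begin{lemma}\label{contiguous}
For $m\in\Z$ let $e_m:=(m-1+s)h_{m-1}-(m-s)h_m$. Then $e_{1-m}=e_m$ and
$$
e_1>e_2>e_3>\dots>0 .
$$
\end{lemma}

\begin{proof}
The symmetry follows from $h_{-k}=h_k$. The function $h(t)=|1-qe^{it}|^{-2s}$ satisfies $(1+q^2-2q\cos t)h'=-2sq\,h\sin t$. Comparing Fourier coefficients gives
$$
(1+q^2)\,m\,h_m=q\big((m-1+s)h_{m-1}+(m+1-s)h_{m+1}\big).
$$
Hence $e_m-e_{m+1}=q^{-1}(1-q)^2\,m\,h_m>0$ for $m\geq1$. Since $e_m\to0$ as $m\to\infty$, the lemma follows.
\end{proof}

\section{Potentials on an ellipse}

We normalize the Fourier transform to be unitary and use three known integrals. For $\beta>-1$, integers $m,\ell\geq0$, and $r,\mu,\mu'>0$,
\begin{gather}
\int_0^1t^{m+1}(1-t^2)^\beta P_\ell^{(\beta,m)}(2t^2-1)J_m(rt)\,dt
=\frac{(-1)^\ell2^\beta\Gamma(\ell+\beta+1)}{\ell!}\,\frac{J_{m+2\ell+\beta+1}(r)}{r^{\beta+1}},\label{eq:b1}\\
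\int_0^\infty t^{s-1}\,\frac{J_2(\sqrt{r^2+t})}{r^2+t}\,dt=2^s\,\Gamma(s)\,\frac{J_{2-s}(r)}{r^{2-s}},\label{eq:b2}\\
\int_0^\infty J_\mu(t)J_{\mu'}(t)\,\frac{dt}t=\frac2\pi\,\frac{\sin(\pi(\mu-\mu')/2)}{\mu^2-\mu'^2}.\label{eq:b3}
\end{gather}
Here $P_\ell^{(\beta,m)}$ is a Jacobi polynomial, and the last expression is $1/(2\mu)$ when $\mu=\mu'$. See \cite{Ja} for \eqref{eq:b1} and \cite[\S13.47, \S13.41]{Wat} for \eqref{eq:b2} and \eqref{eq:b3}.

\begin{lemma}\label{potential}
Let $\Delta(t):=\sqrt{(a^2+t)(b^2+t)}$ and $k_0:=ab\,4^{-s}\Gamma(2-s)/\Gamma(s)$. Then $\psi_*:=K*\Theta$ is given by
\begin{equation}\label{eq:potential}
\psi_*(x)=k_0\int_0^\infty\Big(1-\frac{x_1^2}{a^2+t}-\frac{x_2^2}{b^2+t}\Big)_+\frac{t^{s-1}\,dt}{\Delta(t)} .
\end{equation}
Set
\begin{equation}\label{eq:kappa}
\kappa:=k_0\,a^2b^2\int_0^\infty\frac{t^{s-1}\,dt}{\Delta(t)^3},\qquad \Omega:=2k_0\int_0^\infty\frac{t^{s}\,dt}{\Delta(t)^3},
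\end{equation}
and define $\Psi$ and the constant $c_*$ by $\psi_*+\frac\Omega2|x|^2=c_*+\kappa\Psi$ and $\Psi(0)=1$. Then $\Psi\in C^1(\R^2)$ and $\Psi=1-\rho^2$ on $E$. Moreover, there is an $R>a$ such that $\Psi<0$ on $\overline{D_R}\setminus\overline E$.
\end{lemma}

In particular $\{\Psi,\Theta\}=0$, which says that $\Theta\circ\cR_{-\Omega t}$ is a solution.

\begin{proof}
\emph{Step 1.} Put $r^2=a^2\xi_1^2+b^2\xi_2^2$. By \eqref{eq:b1} with $m=\ell=0$, the Fourier transform of $\Theta$ is $ab\,2^{1-s}\Gamma(2-s)J_{2-s}(r)/r^{2-s}$, and that of the positive part in \eqref{eq:potential} is
$$
2\Delta(t)\,\frac{J_2(\sqrt{r^2+t|\xi|^2})}{r^2+t|\xi|^2}.
$$
By \eqref{eq:b2}, the right side of \eqref{eq:potential} therefore has Fourier transform $|\xi|^{-2s}\widehat\Theta$. The integrals may be interchanged because the absolute $t$-integral is $\lesssim|\xi|^{-2s}$.

Differentiation of \eqref{eq:potential} shows that $\psi_*\in C^1$. On $E$ the positive part can be dropped. The identity
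$$
\frac1{a^2+t}=\frac{t+b^2}{\Delta(t)^2}
$$
shows that the coefficient of $x_1^2$ is then $-\Omega/2-\kappa/a^2$. Likewise, that of $x_2^2$ is $-\Omega/2-\kappa/b^2$. Thus $\Psi=1-\rho^2$ on $E$.

\medskip

\emph{Step 2.} By \eqref{eq:potential}, $\Psi$ is a convex function of $(x_1^2,x_2^2)$. In these variables, $\overline{D_a}\setminus\overline E$ is the triangle with vertices $(a^2,0)$, $(0,b^2)$, $(0,a^2)$, with the edge joining the first two removed. At these two vertices $\Psi$ vanishes. The integrand in \eqref{eq:potential} is smaller at $x=(0,a)$ than at $x=(a,0)$, so $\Psi$ is negative at the third vertex. Hence $\Psi<0$ on $\overline{D_a}\setminus\overline E$. Since the outer normal derivative of $\Psi$ on $\partial E$ is negative, $\Psi$ is also negative in an outer collar of $E$. Compactness now gives $R>a$.
\end{proof}

Let $w:=(1-\rho^2)^{-s}$ on $E$ and $w:=0$ elsewhere, and define
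$$
H:=L^2(E,w\,dx),\qquad Tv:=K*(wv)|_E .
$$
The integral of $|1-\rho^2|^{-s}$ over any disc of radius $r\leq1$ is $\lesssim r^{2-s}$. A dyadic decomposition therefore gives
\begin{equation}\label{eq:schur}
\sup_x\int_{|x-y|<r}K(x-y)\,|1-\rho(y)^2|^{-s}\,dy\lesssim r^s .
\end{equation}
Let $U$ be a bounded measurable set. By \eqref{eq:schur} and Schur's test, the part $|x-y|<r$ of the kernel $|1-\rho(x)^2|^{-s/2}K(x-y)|1-\rho(y)^2|^{-s/2}$ has norm $\lesssim r^s$ on $L^2(U)$. The rest is Hilbert--Schmidt. Thus
\begin{equation}\label{eq:compact}
\|\cdot\|_K^2\ \text{ is a compact quadratic form on }\ L^2(U,|1-\rho^2|^s\,dx).
\end{equation}
In particular, $T$ is compact and self-adjoint on $H$.

We have $H=\bigoplus_{n\geq0}V_n$, where $V_n$ consists of the polynomials of degree at most $n$ that are orthogonal in $H$ to all polynomials of degree less than $n$. From now on
$$
q:=\frac{a-b}{a+b},\qquad c_k:=\frac{(\lambda)_k}{k!},\qquad M_n:=\big(h_{j-k}\,c_kc_{n-k}\big)_{j,k=0}^n,\qquad\Lambda:=c_2(h_0-h_2).
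$$
For $s=\frac12$, the fact that $T$ preserves the degree of polynomials is Galin's theorem in contact mechanics \cite{Ga}. We need the matrix of $T$ explicitly.

\begin{lemma}\label{blocks}
Let $\tau_0:=\Gamma(\lambda)^2\,(ab/(a+b))^{2s}$. The operator $T$ preserves each $V_n$ and is similar on $V_n$ to $\tau_0M_n$. Under this similarity, the reflection $x_2\mapsto-x_2$ corresponds to the reversal $k\mapsto n-k$. Moreover, $\kappa/\lambda=\tau_0\Lambda$.
\end{lemma}

\begin{proof}
Write $(x_1/a,x_2/b)=\rho(\cos\alpha,\sin\alpha)$. For $0\leq k\leq n$ put $m=n-2k$ and $\ell=\min\{k,n-k\}$. The polynomials
$$
Z_{n,k}:=\rho^{|m|}e^{im\alpha}P_\ell^{(-s,|m|)}(2\rho^2-1)
$$
form an orthogonal basis of the complexification of $V_n$, and $\|Z_{n,k}\|_H^2=\pi ab\,c_\ell/((n+\lambda)c_{n-\ell})$. Write $(a\xi_1,b\xi_2)=r(\cos\beta,\sin\beta)$. By \eqref{eq:b1}, the Fourier transform of $wZ_{n,k}/\|Z_{n,k}\|_H$ is
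$$
(-i)^n\,2^{-s}\,\Gamma(\lambda)\,\sqrt{\frac{ab\,(n+\lambda)\,c_kc_{n-k}}{\pi}}\ e^{im\beta}\,\frac{J_{n+\lambda}(r)}{r^\lambda}.
$$
In the same variables $d\xi=(ab)^{-1}r\,dr\,d\beta$ and
$$
|\xi|^{-2s}=\Big(\frac{2ab}{a+b}\Big)^{2s}\,r^{-2s}\,|1-qe^{2i\beta}|^{-2s}.
$$
We compute the matrix element of $T$ between $V_n$ and $V_{n'}$ by Plancherel's theorem. The angular integral vanishes if $n-n'$ is odd. The radial integral is \eqref{eq:b3}, and it vanishes if $n-n'$ is even and nonzero. For $n=n'$ we obtain the entries
$$
\tau_0\,\sqrt{c_jc_{n-j}}\ h_{j-k}\,\sqrt{c_kc_{n-k}} .
$$
This matrix is similar to $\tau_0M_n$ by a diagonal matrix that commutes with the reversal. The reflection maps $Z_{n,k}$ to $Z_{n,n-k}$.

Finally, apply $\{|x|^2,\cdot\}$ to $K*\Theta=\psi_*$. On $E$ this gives $\lambda TP=\kappa P$ with $P=\{|x|^2,1-\rho^2\}$, a nonzero multiple of $x_1x_2$. This polynomial corresponds to the vector $(1,0,-1)$, for which $M_2$ has the eigenvalue $\Lambda$.
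\end{proof}

Let $\mu_n$ be the largest eigenvalue of $M_n$, and let $\mu_3^-$ be the largest eigenvalue of $M_3$ on vectors that are odd under the reversal. We defer the proof of the following proposition to Section \ref{sec:order}.

\begin{proposition}\label{order}
\begin{itemize}
\item[(a)] $\mu_{n+1}<\mu_n$ for all $n\geq0$.
\item[(b)] $\mu_3^-<\Lambda$.
\item[(c)] The number $q_s$ is well defined. One has $\mu_3<\Lambda$ for $q<q_s$ and $\mu_3>\Lambda$ for $q>q_s$.
\end{itemize}
\end{proposition}

The modes of degree at most two will be controlled by rotations and conservation laws. For this we need one more inequality.

\begin{lemma}\label{degreetwo}
If $0\neq v\in V_2$ is orthogonal in $H$ to $x_1x_2$ and to $|x|^2$, then $\lambda\langle v,Tv\rangle_H<\kappa\|v\|_H^2$.
\end{lemma}

\begin{proof}
The functions $v$ in question, together with $0$, form a line, so it suffices to treat one of them. Let $a_\sigma^2=a^2+\sigma$, $b_\sigma^2=b^2-\sigma$ and $\Pi=a_\sigma^2b_\sigma^2$. With $\rho_\sigma$ defined accordingly, set
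$$
\Theta_\sigma:=ab\,\Pi^{-1/2}(1-\rho_\sigma^2)_+^\lambda .
$$
The integrals $\int\Theta_\sigma$ and $\int|x|^2\Theta_\sigma$ do not depend on $\sigma$. Hence $\partial_\sigma\Theta_\sigma|_{\sigma=0}=wv$, where $v\neq0$ is a quadratic polynomial, even in each variable and orthogonal to $1$ and $|x|^2$. So $v$ lies on our line.

By Lemma \ref{potential}, on $\{\rho_\sigma<1\}$ the function $K*\Theta_\sigma-\kappa_\sigma\Theta_\sigma^{1/\lambda}$ is a linear combination of $1$ and $|x|^2$. Here $\kappa_0=\kappa$ and, by \eqref{eq:kappa}, $\kappa_\sigma$ is a positive multiple of
$$
\Pi^{\frac{s}{2\lambda}}\int_0^\infty t^{s-1}\Big(1+\frac{(a^2+b^2)t+t^2}{\Pi}\Big)^{-3/2}dt .
$$
We differentiate at $\sigma=0$, at interior points of $E$, and take the inner product with $v$. The result is
$$
\langle v,Tv\rangle_H-\frac\kappa\lambda\|v\|_H^2=\frac{d\kappa_\sigma}{d\sigma}\int(1-\rho^2)\,wv\,dx=\frac{d\kappa_\sigma}{d\sigma}\,\frac{d\,\cC(\Theta_\sigma)}{d\sigma}.
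$$
Now $d\kappa_\sigma/d\Pi>0$, while $\cC(\Theta_\sigma)$ is a positive multiple of $\Pi^{-1/(2\lambda)}$. Since $d\Pi/d\sigma=b^2-a^2\neq0$, the product is negative.
\end{proof}

\section{Coercivity}

The function $\Psi$ is positive near infinity, and so we have to modify it. Fix $R$ as in Lemma \ref{potential} and choose $\sigma>0$ with $\Psi<-2\sigma$ on $\partial D_R$. Let $g$ be a smooth convex function with $g(t)\geq\max\{t,-\sigma\}$ and with equality for $|t+\sigma|\geq\sigma/2$. Define
$$
\Phi:=\begin{cases}g(\Psi)&\text{in }D_R,\\ -2\sigma-g(\Psi)&\text{in }\R^2\setminus D_R,\end{cases}
\qquad\qquad\chi:=\Psi-\Phi .
$$
Both formulas give $\Phi=-\sigma$ near $\partial D_R$. On $E$ we have $\Phi=1-\rho^2$, and outside $E$ the function $-\Phi$ is comparable to $\rho^2-1$. The function $\chi$ is smooth and vanishes near $\overline E$. Its second derivatives and $\{\chi,|x|^2\}$ are bounded, and
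\begin{equation}\label{eq:chi}
\{\chi,\Psi\}=0,\qquad\qquad\chi\leq0\ \text{ in }D_R .
\end{equation}

In this section $\theta\geq0$ denotes a function in $L^1\cap L^p$ with finite second moment, and $\eta:=\theta-\Theta$. Let
$$
\cB(\theta):=\int\big(G(\theta)-G(\Theta)-\Phi\eta\big)\,dx,\qquad L(\theta):=\cB(\theta)-\frac1{2\kappa}\|\eta\|_K^2 .
$$
Then $\cB$ is comparable to $\cD$. Expanding the energy around $\Theta$, we find
\begin{equation}\label{eq:lyapunov}
L(\theta)=\cC(\theta)-\frac1\kappa\Big(\cE(\theta)+\int\big(\tfrac\Omega2|x|^2-c_*\big)\theta\,dx\Big)+\int\chi\theta\,dx+\text{const}.
\end{equation}
Fix $\epsilon>0$ such that $\chi=0$ on $\{\rho^2\leq1+2\epsilon\}$, and put $U:=\{\rho^2<1+\epsilon\}$. We write $\eta=\eta_\inn+\eta_\out$, where $\eta_\inn$ is the restriction of $\eta$ to $U$. Note that $\eta_\out\geq0$.

\begin{lemma}\label{bregman}
\begin{itemize}
\item[(a)] If $\cB=\cB(\theta)\leq1$, then
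\begin{gather*}
\int(1+|x|^2)|\eta|\,dx\lesssim\cB^{1/2},\qquad\big\||\eta|\big\|_K^2\lesssim\cB,\\
\int(1+|x|^2)\,\eta_\out\,dx\lesssim\cB,\qquad\|\eta_\out\|_K^2\lesssim\cB^{1+s}.
\end{gather*}
\item[(b)] Let $0<\cB_j:=\cB(\theta_j)\to0$. Along a subsequence there is a $v\in H$ with $\|v\|_H^2\leq2\lambda$ such that
$$
\cB_j^{-1}\|\eta_j\|_K^2\to\langle v,Tv\rangle_H,\qquad\cB_j^{-1/2}\int f\eta_j\,dx\to\langle f,v\rangle_H
$$
for every measurable $f$ such that $f/(1+|x|^2)$ is bounded.
\end{itemize}
\end{lemma}

\begin{proof}
For $t\neq0$ and $\tau\in\R$ one has the elementary inequality
\begin{equation}\label{eq:elem}
|(t+\tau)_+^\lambda-t_+^\lambda|\leq|\tau|\,|t|^{-s}.
\end{equation}
The Legendre transform of $G$ on $[0,\infty)$ is $G^*(t)=t_+^{1+\lambda}/(1+\lambda)$. Its Taylor remainder $r(t,\tau):=G^*(t+\tau)-G^*(t)-\tau t_+^\lambda$ thus satisfies $0\leq r(t,\tau)\leq\frac12\tau^2|t|^{-s}$. Since $\Theta=\Phi_+^\lambda$, Young's inequality gives, pointwise and for every $\tau$,
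\begin{equation}\label{eq:young}
G(\theta)-G(\Theta)-\Phi\eta\geq\tau\eta-r(\Phi,\tau).
\end{equation}
Equality holds when $\theta=(\Phi+\tau)_+^\lambda$.

(a) The choice $\tau=|\Phi|^s\eta$ yields $\int|\Phi|^s\eta^2\leq2\cB$. As $|\Phi|^{-s}$ is integrable on $U$, this and \eqref{eq:compact} give $\|\eta_\inn\|_1^2+\||\eta_\inn|\|_K^2\lesssim\cB$. Outside $U$ the integrand of $\cB$ is $G(\theta)+|\Phi|\theta$. Hence $\int(1+|x|^2)\eta_\out\lesssim\cB$ and $\int\eta_\out^{p'}\lesssim\cB$ for every exponent $p'\in[1,p]$. Taking the exponent $2/(1+s)$, we obtain $\|\eta_\out\|_K^2\lesssim\cB^{1+s}$ from the Hardy--Littlewood--Sobolev inequality.

(b) By (a), the outer parts do not contribute to the limits. Along a subsequence, $\cB_j^{-1/2}\eta_{j,\inn}$ converges weakly in $L^2(U,|\Phi|^sdx)$ to some $\eta_\infty$. Use \eqref{eq:young} with $\tau=\cB_j^{1/2}f$, where $f$ is bounded and vanishes outside $U$. Integrating, dividing by $\cB_j$ and using dominated convergence, we get
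$$
1\geq\int f\eta_\infty\,dx-\frac\lambda2\int_Ewf^2\,dx .
$$
Since $f$ is arbitrary, $\eta_\infty$ vanishes outside $E$ and $\eta_\infty=wv$ with $\|v\|_H^2\leq2\lambda$. The convergence of the energies follows from \eqref{eq:compact}.
\end{proof}

We next fix the angle. Let $\zeta\in C_c^\infty(\R^2)$ be radial and equal to $1$ on $D_R$, and put
$$
Q(\theta):=\int\zeta\,(x_1+ix_2)^2\,\theta\,dx .
$$
Then $Q(\Theta)>0$ and $Q(\theta\circ\cR_\phi)=e^{-2i\phi}Q(\theta)$. If $Q(\theta)\neq0$, there is a rotation $\tilde\theta$ of $\theta$ with $Q(\tilde\theta)>0$. It is unique up to $\cR_\pi$, which preserves $\Theta$ and $\Phi$.

\begin{lemma}\label{angle}
If $Q(\theta)\neq0$, then $\|\tilde\theta-\Theta\|_1\lesssim\inf_\phi\|\theta\circ\cR_\phi-\Theta\|_1$. If $d(\theta)$ is small, then $Q(\theta)\neq0$ and $\cB(\tilde\theta)\lesssim d(\theta)^2$.
\end{lemma}

\begin{proof}
Let $\theta'$ be any rotation of $\theta$. We may take $\tilde\theta=\theta'\circ\cR_\beta$ with $\beta=\frac12\arg Q(\theta')$, and $|\beta|\lesssim\|\theta'-\Theta\|_1$. Since $\Theta\in W^{1,1}$ has compact support, the first claim follows. For the second, choose $\theta'$ with $\cD(\theta')=d(\theta)^2$. By Lemma \ref{bregman}(a), $Q(\theta')\neq0$ and $|\beta|\lesssim d(\theta)$. Moreover,
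$$
\cD(\tilde\theta)-\cD(\theta')=\int(\rho^2\circ\cR_{-\beta}-\rho^2)\big(\Theta+(\theta'-\Theta)\big)\,dx\lesssim\beta^2+|\beta|\,d(\theta).
$$
Here we used that the contribution of $\Theta$ is a smooth even function of $\beta$ that vanishes at $0$.
\end{proof}

Since $T$ is compact, there is a smallest $N\geq2$ with $\mu_{N+1}<\Lambda$. Let $W:=\bigoplus_{3\leq n\leq N}V_n$. By Proposition \ref{order}(c), $W=\{0\}$ if $a/b<r_s$, and $V_3\subset W$ if $a/b>r_s$. Define $z(\theta)\in W$ and $A(\theta)$ by
\begin{gather*}
\langle z(\theta),P\rangle_H=\int\zeta P\,\eta\,dx\qquad\text{for all }P\in W,\\
A(\theta):=\Big|\int\eta\,dx\Big|+\Big|\int x\,\eta\,dx\Big|+\Big|\int|x|^2\eta\,dx\Big| .
\end{gather*}

\begin{proposition}\label{coercive}
If $\cB(\theta)$ is sufficiently small and $Q(\theta)>0$, then
$$
\cB(\theta)\lesssim L(\theta)_++A(\theta)^2+\|z(\theta)\|_H^2 .
$$
\end{proposition}

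\begin{proof}
Otherwise there are $\theta_j$ with $Q(\theta_j)>0$ and $0<\cB_j\to0$ for which the right side is $o(\cB_j)$. Let $v$ be as in Lemma \ref{bregman}(b). Then $v$ is orthogonal to $1$, $x_1$, $x_2$, $|x|^2$ and $W$. Since $Q(\theta_j)$ is real, $v$ is orthogonal to $x_1x_2$ as well. From $L(\theta_j)_+=o(\cB_j)$ we get
$$
\langle v,Tv\rangle_H\geq2\kappa\geq\frac\kappa\lambda\|v\|_H^2 .
$$
In particular $v\neq0$. But $v$ is the sum of a polynomial as in Lemma \ref{degreetwo} (or zero) and an element of $\bigoplus_{n>N}V_n$. On the latter space $T\leq\tau_0\mu_{N+1}<\kappa/\lambda$, by Lemma \ref{blocks} and Proposition \ref{order}(a). Therefore $\langle v,Tv\rangle_H<(\kappa/\lambda)\|v\|_H^2$, a contradiction.
\end{proof}

\section{Proof of Theorems \ref{stable} and \ref{unstable}}

Let $\theta$ be an admissible solution. The kernel of $\cN_f$ is bounded by a constant times $\|D^2f\|_\infty K(x-y)$. By a cutoff argument, \eqref{eq:weak} therefore extends to all smooth $f$ with bounded second derivatives. The kernel vanishes for $f=1,x_1,x_2,|x|^2$, so the corresponding moments are conserved. By Lemma \ref{weakcont} below, the integrand in \eqref{eq:weak} is continuous in time, and this justifies the differentiations that follow.

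Suppose that $d(\theta(0))\lesssim\delta$ with $\delta$ small. As long as $Q(\theta(t))\neq0$, write $\tilde\theta(t)=\theta(t)\circ\cR_{\vartheta(t)}$ with a $C^1$ function $\vartheta$. In this section $\eta$, $\cB$, $L$, $A$ and $z$ refer to $\tilde\theta(t)$. We also set
$$
X(t):=\int\chi\,\tilde\theta(t)\,dx,\qquad Y(t):=\|\eta(t)\|_K^2+|X(t)| .
$$
The functions $X$ and $Y$ are continuous, although $\cB$ need not be. Lemmas \ref{bregman} and \ref{angle} give $\cB(0)+Y(0)+A(0)^2\lesssim\delta^2$. By \eqref{eq:lyapunov} and the conservation laws,
\begin{equation}\label{eq:apriori}
A(t)\lesssim\delta,\qquad L(t)\leq L(0)+X(t)-X(0).
\end{equation}
In particular $\cB\lesssim\delta^2+Y$.

Given a small $\epsilon_0>0$, choose $\epsilon_1>0$ such that $Y\leq\epsilon_1$ implies $\cB\leq\epsilon_0$ for all small $\delta$. Let $[0,t_*)$ be the maximal interval on which $Q\neq0$ and $Y<\epsilon_1$. On this interval $Y\lesssim\cB$ and $|Q|\geq Q(\Theta)/2$. Hence $Y(t_*)=\epsilon_1$ if $t_*<\infty$. Proposition \ref{coercive} and \eqref{eq:apriori} give
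\begin{equation}\label{eq:master}
\cB(t)\lesssim\delta^2+X(t)_++\|z(t)\|_H^2\qquad\text{on }[0,t_*).
\end{equation}

It remains to estimate $X$ and $z$. For polynomials $P$ let
$$
DP:=\{P,1-\rho^2\},\qquad\cA P:=(\kappa-\lambda T)DP .
$$
Since $DZ_{n,k}=2i(ab)^{-1}(n-2k)Z_{n,k}$, both operators preserve each $V_n$.

\begin{lemma}\label{evolution}
Let $\nu:=\min\{1,2s\}$. On $[0,t_*)$,
$$
|X'|\lesssim\cB^{1+\nu/2},\qquad z'=\cA^*z+o(\cB^{1/2}).
$$
The last error term is uniform over all solutions as $\cB\to0$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $f$ be $\chi$ or a function in $C_c^\infty$. Applying \eqref{eq:weak} to $f\circ\cR_{-\vartheta}$ gives
$$
\frac d{dt}\int f\tilde\theta\,dx=\frac12\cN_f(\tilde\theta,\tilde\theta)+\frac{\vartheta'}2\int\tilde\theta\,\{f,|x|^2\}\,dx .
$$
An integration by parts, justified by $|\nabla\Theta|\lesssim w$ and \eqref{eq:schur}, shows that
$$
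\cN_f(\Theta,\eta)=\int\eta\,\big(\{f,\psi_*\}+K*\{\Theta,f\}\big)\,dx,\qquad\frac12\cN_f(\Theta,\Theta)=\int\Theta\,\{f,\psi_*\}\,dx .
$$
Since $\int\Theta\{f,\Psi\}\,dx=0$, we obtain with $\beta:=\vartheta'-\Omega$
\begin{equation}\label{eq:evolution}
\frac d{dt}\int f\eta\,dx=\int\eta\,\cL f\,dx+\frac\beta2\int\tilde\theta\,\{f,|x|^2\}\,dx+\frac12\cN_f(\eta,\eta).
\end{equation}
Here $\cL f:=\kappa\{f,\Psi\}+K*\{\Theta,f\}$ is a bounded function. By Lemma \ref{bregman}(a), the last term in \eqref{eq:evolution} is $O(\cB)$.

For $f=\zeta x_1x_2$ the left side vanishes, and $\int\Theta\{f,|x|^2\}=2\int\Theta\,(x_2^2-x_1^2)\neq0$. If $\epsilon_0$ is small, it follows that $|\beta|\lesssim\cB^{1/2}$.

\medskip

\emph{Step 2.} Take $f=\chi$. By \eqref{eq:chi}, $\cL\chi=0$. The second term in \eqref{eq:evolution} involves only $\eta_\out$ and is thus $O(\cB^{3/2})$. The kernel of $\cN_\chi$ vanishes when both variables lie in $\{\rho^2\leq1+2\epsilon\}$. Therefore it vanishes on $U\times U$ and is bounded on $U\times\R^2$. Lemma \ref{bregman}(a) now gives
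$$
|\cN_\chi(\eta,\eta)|\lesssim\|\eta_\inn\|_1\|\eta_\out\|_1+\|\eta_\out\|_K^2\lesssim\cB^{3/2}+\cB^{1+s}.
$$
This proves the bound on $X'$.

\medskip

\emph{Step 3.} Take $f=\zeta P$ with $P\in W$. We have
$$
\int\Theta\,\{P,|x|^2\}\,dx=\lambda\,\big\langle P,\{|x|^2,1-\rho^2\}\big\rangle_H=0,
$$
because $P$ is orthogonal to quadratic polynomials. So the second term in \eqref{eq:evolution} is $O(\cB)$. Next, $\{\Theta,P\}=-\lambda w\,DP$, so that $\cL f=\cA P$ on $E$. Thus $\cL f-\zeta\cA P$ is bounded and vanishes on $E$. By Lemma \ref{bregman}(b), its integral against $\eta$ is $o(\cB^{1/2})$ as $\cB\to0$. This gives the equation for $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
Here $W=\{0\}$. By \eqref{eq:master} and Lemma \ref{evolution}, there is a constant $C_0$ such that
$$
\cB(t)\leq y(t):=C_0\delta^2+C_0\int_0^t\cB(\tau)^{1+\nu/2}\,d\tau\qquad\text{on }[0,t_*).
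$$
Then $y'\leq C_0\,y^{1+\nu/2}$ almost everywhere. Hence $\cB\leq2C_0\delta^2$ for $t<\min\{t_*,c\delta^{-\nu}\}$ if $c$ is small. On this interval $Y\lesssim\delta^2$, which is incompatible with $Y(t_*)=\epsilon_1$. So $t_*>c\delta^{-\nu}$. Since $d(\theta(t))^2\lesssim\cB(t)$, part (a) follows.

Under the hypothesis of (b), the sign in \eqref{eq:chi} and the bound $|\chi|\lesssim|x|^2$ give $X(t)_+\lesssim\delta^2$. By \eqref{eq:master}, $\cB\lesssim\delta^2$ for $t<\min\{t_*,t_0\}$. As before, this implies $t_*\geq t_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unstable}]
\emph{Step 1.} We show that $\cA$ has a positive eigenvalue on $V_3$. Split $V_3=V^+\oplus V^-$ into functions that are even and odd in $x_2$. The operator $D$ is skew-adjoint and invertible on $V_3$, and it interchanges $V^+$ and $V^-$. The operator $\kappa-\lambda T$ preserves both spaces; call its restrictions $S_+$ and $S_-$. By Lemma \ref{blocks} and Proposition \ref{order}(b) and (c), $S_-$ is positive definite and $S_+$ has a negative eigenvalue.

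On $V^+$ we have $\cA^2=-S_+S_0$, where $S_0:=D^*S_-D$ is positive definite. This operator is similar to $-S_0^{1/2}S_+S_0^{1/2}$ and so has a positive eigenvalue. Since $\cA$ anticommutes with the reflection, its spectrum is symmetric about $0$. The claim follows.

Decompose $W=W_+\oplus W_0$ into the spectral subspaces of $\cA^*$ that belong to eigenvalues with positive and with nonpositive real part. Then $W_+\neq\{0\}$. For some $\gamma>0$ there are Euclidean structures on these spaces such that
$$
\cA^*z_+\cdot z_+\geq2\gamma|z_+|^2,\qquad\cA^*z_0\cdot z_0\leq\tfrac\gamma2|z_0|^2
$$
for $z_+\in W_+$ and $z_0\in W_0$.

\medskip

\emph{Step 2.} Fix $0\neq P\in W_+$ and consider
$$
\theta_\delta:=(\Phi+\delta\zeta P)_+^\lambda .
$$
Then $\|\theta_\delta-\Theta\|_\infty\lesssim\delta^\lambda$. By \eqref{eq:elem} and the case of equality in \eqref{eq:young},
$$
\cB(\theta_\delta)\leq\delta^2\int\zeta^2P^2|\Phi|^{-s}\,dx\lesssim\delta^2 .
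$$
By \eqref{eq:elem} and dominated convergence, $(\theta_\delta-\Theta)/\delta\to\lambda wP$ in $L^1$. Mollifying on a sufficiently small scale, we may make $\theta_\delta$ smooth without losing any of these properties. Since $P$ is orthogonal to quadratic polynomials, we can take $\vartheta(0)=o(\delta)$. Consequently
$$
z(0)=\lambda\delta P+o(\delta).
$$

\medskip

\emph{Step 3.} Write $z=z_++z_0$ and set
$$
y(t):=\delta^2+|z_0(t)|^2+\int_0^t|X'(\tau)|\,d\tau .
$$
By Step 2 there is a $\Gamma\geq1$, independent of $\delta$ and $\epsilon_0$, with $y(0)<\Gamma|z_+(0)|^2$. Note that $|z|\lesssim\cB^{1/2}$. By \eqref{eq:master} and Lemma \ref{evolution}, on $[0,t_*)$,
$$
\cB\lesssim|z_+|^2+y,\qquad(|z_+|^2)'\geq4\gamma|z_+|^2-o(\cB),\qquad y'\leq\gamma y+o(\cB).
$$
Whenever $y\leq\Gamma|z_+|^2$, we thus have $\cB\lesssim|z_+|^2$. We now fix $\epsilon_0$ so small that at such times both error terms are at most $\gamma|z_+|^2$. Then
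$$
(|z_+|^2)'\geq3\gamma|z_+|^2,\qquad(\Gamma|z_+|^2-y)'\geq\gamma\Gamma|z_+|^2>0 .
$$
So the inequality $y<\Gamma|z_+|^2$ persists on $[0,t_*)$, and $|z_+(t)|^2\gtrsim\delta^2e^{3\gamma t}$ there. Since $z$ is bounded on this interval, $t_*\lesssim\ln(1/\delta)$.

Finally, $Y\lesssim\cB\lesssim|z_+|^2\lesssim\|\eta\|_1^2$ on $[0,t_*)$, and $Y(t)\to\epsilon_1$ as $t\to t_*$. Lemma \ref{angle} converts this into the asserted lower bound.
\end{proof}

\section{Completion of the proofs: ordering the eigenvalues}\label{sec:order}

We now prove Proposition \ref{order}. To compare consecutive degrees we use the degree elevation map from the theory of Bernstein polynomials. For $y=(y_0,\dots,y_n)$ it is defined by
$$
(B_ny)_j:=\frac{j\,y_{j-1}+(n+1-j)\,y_j}{n+1},\qquad0\leq j\leq n+1 .
$$

\begin{lemma}\label{intertwine}
With $e_m$ as in Lemma \ref{contiguous},
$$
(B_nM_n-M_{n+1}B_n)_{jk}=\frac{c_kc_{n-k}}{n+1}\,e_{j-k},\qquad0\leq j\leq n+1,\quad0\leq k\leq n .
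$$
\end{lemma}

\begin{proof}
Put $m=j-k$. From $(k+1)c_{k+1}=(k+\lambda)c_k$ we obtain
\begin{align*}
(n+1)(M_{n+1}B_n)_{jk}&=c_kc_{n-k}\big((k+\lambda)h_{m-1}+(n-k+\lambda)h_m\big),\\
(n+1)(B_nM_n)_{jk}&=c_kc_{n-k}\big(j\,h_{m-1}+(n+1-j)h_m\big).
\end{align*}
Subtract the first line from the second and recall that $\lambda=1-s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{order}]
We use the following consequence of the Perron--Frobenius theorem. If a matrix $M$ and a vector $y$ have positive entries and $My<\mu y$ entrywise, then the spectral radius of $M$ is less than $\mu$.

\medskip

\emph{Step 1.} The matrix $M_n$ has positive entries, so $\mu_n$ has a positive eigenvector $y$. This vector is even under the reversal. By Lemmas \ref{contiguous} and \ref{intertwine}, $M_{n+1}B_ny<\mu_nB_ny$ entrywise. Since $B_ny$ is positive, $\mu_{n+1}<\mu_n$. This is (a).

\medskip

\emph{Step 2.} On odd vectors, $M_3$ acts on the first two coordinates by the matrix
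$$
\big((h_{j-k}-h_{3-j-k})\,c_kc_{3-k}\big)_{j,k=0}^1 ,
$$
whose entries are positive. Let $y=(1,0,-1)$. Then $M_2y=\Lambda y$ and $B_2y=(1,\frac13,-\frac13,-1)$. By Lemma \ref{intertwine}, the first two coordinates of $\Lambda B_2y-M_3B_2y$ are
$$
\tfrac13c_2\,(e_1-e_3)\qquad\text{and}\qquad\tfrac13c_2\,(e_1-e_2).
$$
They are positive by Lemma \ref{contiguous}, and (b) follows.

\medskip

\emph{Step 3.} We have $c_3/c_2=1-\frac s3$ and $c_1=1-s$. Hence, on even vectors, $M_3/c_2$ acts by the matrix \eqref{eq:threshold}. The condition defining $q_s$ is therefore $\mu_3=\Lambda$. By Lemma \ref{ratio}, $\mu_3/h_0$ is increasing in $q$ and $\Lambda/h_0$ is strictly decreasing. As $q\to0$, these quotients tend to $c_3$ and $c_2$, and $c_3<c_2$.

It remains to show that $\mu_3>\Lambda$ for $q$ near $1$. If $s\geq\frac12$, then $\Lambda/h_0\to0$, while $\mu_3/h_0\geq c_3$. If $s<\frac12$, then Lemma \ref{ratio} shows that $e_m/h_0\to0$ for every $m$. The maps $B_n$ preserve the vector with all entries equal to $1$, and $M_0=(h_0)$. By Lemma \ref{intertwine} and induction on $n$, all row sums of $M_n/h_0$ tend to $1$. Hence $\mu_3/h_0\to1$, whereas $\Lambda/h_0<c_2<1$. This proves (c).
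\end{proof}

\section{Existence of admissible solutions}\label{sec:existence}

We close by recording the standard compactness argument, in the spirit of \cite{Re,Ma}, which shows that our class of solutions is not empty.

\begin{lemma}\label{weakcont}
Let $\theta_j\geq0$ converge weakly to $\theta$ in $L^p$, with $\int(1+|x|^2)\theta_j\,dx$ bounded. Let $k_j$ be kernels with $|k_j(x,y)|\leq CK(x-y)$ that converge to $k$ locally uniformly off the diagonal. Then
$$
\iint k_j(x,y)\,\theta_j(x)\,\theta_j(y)\,dx\,dy\to\iint k(x,y)\,\theta(x)\,\theta(y)\,dx\,dy .
$$
\end{lemma}

\begin{proof}
The sequence is bounded in $L^2$, so the region $|x-y|<r$ contributes $O(r^{2s})$. On the remaining region the kernels are bounded, and the moment bound allows us to restrict to a compact set. There $\theta_j\otimes\theta_j$ converges weakly in $L^2$ to $\theta\otimes\theta$.
\end{proof}

\begin{proposition}
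Every nonnegative function in $L^1\cap L^p$ with finite second moment is the initial value of an admissible solution.
\end{proposition}

\begin{proof}
In \eqref{eq:gsqg}, replace $|x|^{-2\lambda}$ by $(|x|^2+j^{-2})^{-\lambda}$ and call the new kernel $K_j$. It is radial and has bounded derivatives of all orders. The method of characteristics gives a global solution $\theta_j$, transported by an area-preserving flow. It conserves the mass, the second moment, $\cC$, and the energy associated with $K_j$.

Since $|x|\,|\nabla K_j|\leq2K$, the weak formulation shows that the functions $t\mapsto\int f\theta_j(t)\,dx$ are uniformly Lipschitz for each $f\in C_c^\infty$. Along a subsequence, $\theta_j(t)$ therefore converges weakly in $L^p$ for every $t$, and the limit $\theta$ is weakly continuous. By Lemma \ref{weakcont}, both \eqref{eq:weak} and the conservation of energy pass to the limit. The bounds on $\cC$ and on the moments follow by lower semicontinuity.
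\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} V.~I.~Arnold, \emph{On an a priori estimate in the theory of hydrodynamical stability}. Izv. Vyssh. Uchebn. Zaved. Mat. (1966), no.~5, 3--5.

\bibitem{CaSh} J.~A.~Carrillo, R.~Shu, \emph{Global minimizers of a large class of anisotropic attractive-repulsive interaction energies in 2D}. Comm. Pure Appl. Math. \textbf{77} (2024), 1353--1404.

\bibitem{CaCoGoMa} A.~Castro, D.~C\'ordoba, J.~G\'omez-Serrano, A.~Mart\'in Zamora, \emph{Remarks on geometric properties of SQG sharp fronts and $\alpha$-patches}. Discrete Contin. Dyn. Syst. \textbf{34} (2014), 5045--5059.

\bibitem{CaFaMeSo} A.~Castro, D.~Faraco, F.~Mengual, M.~Solera, \emph{Unstable vortices, sharp non-uniqueness with forcing, and global smooth solutions for the SQG equation}. arXiv:2502.10274.

\bibitem{ChJe} K.~Choi, I.-J.~Jeong, \emph{Stability and instability of Kelvin waves}. Calc. Var. Partial Differential Equations \textbf{61} (2022), Paper No.~221.

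\bibitem{CoMaTa} P.~Constantin, A.~J.~Majda, E.~Tabak, \emph{Formation of strong fronts in the 2-D quasigeostrophic thermal active scalar}. Nonlinearity \textbf{7} (1994), 1495--1533.

\bibitem{Dr} D.~G.~Dritschel, \emph{An exact steadily rotating surface quasi-geostrophic elliptical vortex}. Geophys. Astrophys. Fluid Dyn. \textbf{105} (2011), 368--376.

\bibitem{DrScRe} D.~G.~Dritschel, R.~K.~Scott, J.~N.~Reinaud, \emph{The stability of quasi-geostrophic ellipsoidal vortices}. J. Fluid Mech. \textbf{536} (2005), 401--421.

\bibitem{FrMa} R.~L.~Frank, R.~W.~Matzke, \emph{Minimizers for an aggregation model with attractive--repulsive interaction}. arXiv:2307.13769.

\bibitem{Ga} L.~A.~Galin, \emph{Contact problems}. Edited by G.~M.~L.~Gladwell. Springer, Dordrecht, 2008.

\bibitem{GuHaSp} Y.~Guo, C.~Hallstrom, D.~Spirn, \emph{Dynamics near an unstable Kirchhoff ellipse}. Comm. Math. Phys. \textbf{245} (2004), 297--354.

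\bibitem{HePiGaSw} I.~M.~Held, R.~T.~Pierrehumbert, S.~T.~Garner, K.~L.~Swanson, \emph{Surface quasi-geostrophic dynamics}. J. Fluid Mech. \textbf{282} (1995), 1--20.

\bibitem{Ja} A.~J.~E.~M.~Janssen, \emph{A generalization of the Zernike circle polynomials for forward and inverse problems in diffraction theory}. arXiv:1110.2369.

\bibitem{Lo} A.~E.~H.~Love, \emph{On the stability of certain vortex motions}. Proc. London Math. Soc. \textbf{25} (1893), 18--42.

\bibitem{Ma} F.~Marchand, \emph{Existence and regularity of weak solutions to the quasi-geostrophic equations in the spaces $L^p$ or $\dot H^{-1/2}$}. Comm. Math. Phys. \textbf{277} (2008), 45--67.

\bibitem{Re} S.~G.~Resnick, \emph{Dynamical problems in non-linear advective partial differential equations}. Ph.D. thesis, University of Chicago, 1995.

\bibitem{Ta} Y.~Tang, \emph{Nonlinear stability of vortex patches}. Trans. Amer. Math. Soc. \textbf{304} (1987), 617--638.

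\bibitem{Wa} Y.~H.~Wan, \emph{The stability of rotating vortex patches}. Comm. Math. Phys. \textbf{107} (1986), 1--20.

\bibitem{Wat} G.~N.~Watson, \emph{A treatise on the theory of Bessel functions}. Second edition. Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
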